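\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Transverse velocity gradients and the intermittency required by asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurements suggest that the third moments of turbulent velocity increments come from the tails of the distribution, and that the negative tail outweighs the positive one at every threshold. We study how much of this follows, at small separations, from homogeneity, isotropy and incompressibility. Events within $t$ standard deviations supply at most $2t/7$ of the longitudinal skewness and less than $2t/5$ of its transverse analogue. For a randomly oriented velocity gradient, the negative tail prevails at all thresholds if and only if two third moments are non-positive. Betchov's inequality is extended to all orders above three and to the transverse flatness. An exact Euler flow shows that the longitudinal bounds are optimal. A thin vortex in a converging flow saturates the vortical part of the transverse core bound.
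\end{abstract}

\maketitle

Kolmogorov's $4/5$ law \cite{law} gives the longitudinal increment $u_r=u(x+r)-u(x)$ a negative third moment $B_{uuu}$, although its mean is zero. The distribution of $u_r$ is therefore asymmetric, and the ramp model \cite{ramp} attributes this to rare, strong compressions. Vainshtein \cite{V05} tested the idea on the transverse increment $v_r$, through the moment $B_{uvv}=\av{u_rv_r^2}$. He found that events beyond three or four standard deviations reproduce much of $B_{uvv}$. At the smallest separation, the negative contribution exceeded the positive one far into the tails. He interpreted both facts with a bump model, a vortex embedded in a converging motion. That model is planar and compressible, and its cumulative moments were computed with fitted parameters.

Asymmetry together with heavy tails has also been obtained from Burgers vortices \cite{HK}, Lagrangian models \cite{LM} and multifractal random fields \cite{PGC}, and the two tails have been compared in large simulations \cite{SIV}. The closest general result known to us is Betchov's inequality \cite{Betchov}: the flatness of $\partial_xu$ is at least $21/4$ times its squared skewness. Later exact work expresses gradient moments through tensor invariants, at fourth order \cite{Siggia} and recently at all orders \cite{YXP,WLFW}. Betchov's two homogeneity identities are known to be the only ones \cite{CW}. These results concern complete moments. Here we carry Betchov's averaging over orientations to the cumulative moments of Ref.~\cite{V05}, and construct flows that test the resulting bounds.

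We work at small $r$, where $u_r/r$ and $v_r/r$ become $a=\partial_xu$ and $b=\partial_xv$. The velocity is any homogeneous, isotropic, incompressible random field whose gradient $A$ has finite third moments. No dynamics or ergodicity is assumed, so the velocity may also be filtered at an inertial scale. Let $\bm\omega$ be the vorticity and $S$ the strain, with eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$. By isotropy, we may first average over the orientations of a fixed $A$. This average is written $\av{\cdot}_A$. In units with $\av{a^2}=1$, the standard relations \cite{Betchov} are
\begin{gather}
\av{a^2}_A=\tfrac2{15}\tr S^2,\qquad
\av{a^3}_A=\tfrac8{105}\tr S^3=\tfrac8{35}\lambda_1\lambda_2\lambda_3,
\label{low}\\
\av{\omega^2}=2\av{\tr S^2}=15,\qquad
\av{\bm\omega\cdot S\bm\omega}=-\tfrac43\av{\tr S^3}=\tfrac{35}2\gamma ,
\label{hom}
\end{gather}
where $\gamma=-\av{a^3}$. Also $\av{b^2}=2$, and the normalized $B_{uvv}$ is $k=\frac12\av{ab^2}=-\gamma/3$.

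Define the cumulative moments
\[
\gamma_t=-\av{a^3;|a|\ge t},\qquad
k_t=\tfrac12\av{ab^2;|a|\ge t},\qquad
E_t=\av{a(t^2-a^2);|a|<t},
\]
where the semicolon restricts the average to the indicated events, without renormalization. Our first result limits the contribution of the core. \emph{For every $t>0$,}
\begin{gather}
|\gamma-\gamma_t|\le\tfrac27\,t,
\label{coreL}\\
\bigl|k-k_t+\tfrac3{16}E_t\bigr|\le c_*t,\qquad c_*=\frac{17\sqrt6}{144}=0.289\ldots,
\label{coreV}\\
|k-k_t|\le\bigl(c_*+\tfrac3{28}\bigr)t<\tfrac25\,t .
\label{coreT}
\end{gather}
\emph{Whatever the value of $\gamma$, the constant in (\ref{coreL}) is optimal for each $t\ge\sqrt5$, and that in (\ref{coreV}) for each $t>0$.}

The second result compares the two tails. \emph{For every traceless $A$,}
\begin{equation}
\av{ab^2;|a|\ge t}_A\le0\ \text{ for all }t\ge0
\quad\Longleftrightarrow\quad
\av{a^3}_A\le0\ \text{ and }\ \av{ab^2}_A\le0 .
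\label{iff}
\end{equation}

The third bounds the usual measures of intermittency. \emph{For every real $p>3$,}
\begin{gather}
\av{|a|^p}\ge\frac54J_p\Bigl(\frac{7|\gamma|}4\Bigr)^{p-2},\qquad
J_p=\int_0^1|1-3\mu^2|^p\,d\mu ,
\label{allp}\\
F_T\equiv\frac{\av{b^4}}{\av{b^2}^2}\ge\frac{7(5+\sqrt{21})}{32}\,\gamma^2=2.096\ldots\gamma^2 .
\label{FT}
\end{gather}
\emph{Equality in (\ref{allp}) is attained for each $|\gamma|\ge2\sqrt5/7$. The constant in (\ref{FT}) cannot be raised to $3.01$.} Betchov's inequality is the case $p=4$ of (\ref{allp}).

We begin by expressing the transverse statistics through longitudinal ones. Fix $A$, and let the direction $\bm n$ of the $x$ axis be uniform on the sphere. In the principal axes of $S$ we have $a=\sum\lambda_in_i^2$. The part of $A\bm n$ normal to $\bm n$ is $\frac12(\nabla a+\bm\omega\times\bm n)$, where $\nabla$ is the gradient on the sphere. Averaging over the direction of the $y$ axis replaces $b^2$ by half the square of this vector. Put
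\[
P(s)=\av{\delta(a-s)}_A,\qquad P_i(s)=\av{n_i^2\delta(a-s)}_A,\qquad Q_i=P-P_i .
\]
Write $\delta(a-s)\nabla a=\nabla\theta(a-s)$, with $\theta$ the step function, and integrate by parts. The cross term vanishes because $\bm\omega\times\bm n$ has no divergence, and $\nabla^2a=-6a$ evaluates the strain term. Products $n_in_j$ with $i\ne j$ drop out by reflection. Hence
\begin{equation}
\av{b^2\delta(a-s)}_A=Q_0(s)+\frac18\sum_{i=1}^3\omega_i^2Q_i(s),\qquad
Q_0(s)=\frac34\int_s^\infty s'P(s')\,ds' .
\label{id}
\end{equation}
The first moments $M_j=\int sQ_j\,ds$ are
\begin{equation}
M_0=\tfrac38\av{a^3}_A=\tfrac3{35}\lambda_1\lambda_2\lambda_3,\qquad M_i=-\tfrac2{15}\lambda_i .
\label{M}
\end{equation}

We next need the shapes of these functions. Assume $\lambda_1>\lambda_2>0$, and write $L=-\lambda_3=\lambda_1+\lambda_2$ and $D=\lambda_1-\lambda_3$. For $\lambda_3<s<\lambda_2$, parametrize the curve $a=s$ by
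\[
n_1^2=\frac{s-\lambda_3}{\lambda_1-\lambda_3}\cos^2\varphi,\qquad
n_2^2=\frac{s-\lambda_3}{\lambda_2-\lambda_3}\sin^2\varphi .
\]
The measure $dn_1dn_2/(2\pi|n_3|)$ then gives
\begin{equation}
\begin{gathered}
P=\frac1{4\pi}\int_0^{2\pi}\frac{d\varphi}{\sqrt R},\qquad
R=\alpha\cos^2\varphi+\beta\sin^2\varphi,\\
\alpha=(\lambda_2-\lambda_3)(\lambda_1-s),\qquad
\beta=(\lambda_1-\lambda_3)(\lambda_2-s).
\end{gathered}
\label{P}
\end{equation}
This density is the powder pattern of magnetic resonance \cite{BR}. Let $X=-\partial P/\partial\alpha$, $Y=-\partial P/\partial\beta$, and
\[
U=\frac1{8\pi}\int_0^{2\pi}\frac{\sin^2\varphi}{\sqrt R}\,d\varphi=\alpha X,\qquad
V=\frac1{8\pi}\int_0^{2\pi}\frac{\cos^2\varphi}{\sqrt R}\,d\varphi=\beta Y .
\]
The equalities on the right hold because $(\alpha\cos^4\varphi-\beta\sin^4\varphi)R^{-3/2}$ is the derivative of $R^{-1/2}\sin\varphi\cos\varphi$. All of $P,X,Y,U,V$ are positive and decrease with $\alpha$ and $\beta$. Since $\alpha\ge\beta$, we also have $Y\ge X$. The parametrization gives
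\begin{equation}
P=2(U+V),\qquad
P_1=2V\frac{s-\lambda_3}{\lambda_1-\lambda_3},\qquad
P_2=2U\frac{s-\lambda_3}{\lambda_2-\lambda_3}.
\label{Pi}
\end{equation}
With the eigenvalues treated as independent variables, $P_i'=-\partial P/\partial\lambda_i$. Differentiating (\ref{P}) and then using $\sum\lambda_i=0$, we find
\begin{equation}
Q_1'=(s+2\lambda_1)Y,\qquad Q_2'=(s+2\lambda_2)X,\qquad Q_3'=-(s+2\lambda_3)(X+Y).
\label{der}
\end{equation}
For $\lambda_2<s<\lambda_1$, Eqs.~(\ref{P})--(\ref{der}) hold with the indices 1 and 3 exchanged. At $s=\lambda_2$, $U$ diverges logarithmically, but $P_1$, $P_3$ and $Q_2$ are continuous. On both branches, $\alpha$ and $\beta$ increase with $\lambda_1$ and decrease with $\lambda_3$. Thus $P_1$ increases and $P_3$ decreases throughout $(\lambda_3,\lambda_1)$.

The asymmetry of a function is measured by $\Delta P(s)=P(s)-P(-s)$, and likewise for the others. For $\lambda_2<s<\lambda_1$, let the subscripts $\pm$ denote values at $\pm s$. Then
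\[
\alpha_+=(\lambda_1-\lambda_2)(L+s),\qquad
\alpha_-=(L+\lambda_2)(\lambda_1+s),\qquad
\beta_\pm=D(s\mp\lambda_2).
\]
Here $\alpha_--\alpha_+=\lambda_2(D+3s)>0$ and $\beta_->\beta_+$. So each of $P,X,Y,U,V$ is larger at $s$ than at $-s$. In particular, $V_+\ge V_-$ gives $Y_+-Y_-\ge2\lambda_2Y_-/(s-\lambda_2)\ge4\lambda_2X_-/D$. On this interval, therefore,
\begin{align}
(\Delta P)'&=(L+\lambda_2)X_--(\lambda_1-\lambda_2)X_+-D(Y_+-Y_-)\le-\lambda_2X_-,
\label{dP}\\
(\Delta Q_1)'&=(2\lambda_1-s)Y_--(2\lambda_1+s)(X_++Y_+)\le-(2\lambda_1+s)X_--2sY_-,
\label{d1}\\
(\Delta Q_2)'&=(2\lambda_2+s)X_++(2\lambda_2-s)X_->0,
\label{d2}\\
(\Delta Q_3)'&=(2L+s)(X_-+Y_-)-(2L-s)Y_+\le(2L+s)X_-+2sY_- .
\label{d3}
\end{align}
On $|s|<\lambda_2$, the functions $P$ and $Q_1,Q_2,Q_3$ all increase. Consequently, on the whole interval $0<s<\lambda_1$,
\begin{equation}
\Delta P\ge0,\qquad\text{and}\qquad
\Delta P_1,\ -\Delta P_3,\ \Delta Q_2\ \text{ are non-negative and increasing.}
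\label{signs}
\end{equation}

The central estimate is
\begin{equation}
G(s)\equiv\int_0^ss'\Delta P(s')\,ds'\le s^2\Delta P(s),\qquad0<s<\lambda_1 .
\label{key}
\end{equation}
For $s<\lambda_2$ it holds with an extra factor $\frac12$, because $\Delta P$ increases there. For $s>\lambda_2$, join $-S$ to $S$, up to a rotation, through the strains with eigenvalues
\[
\bigl(\lambda_1(\tau),\,\tau,\,-L(\tau)\bigr)=\bigl(\tfrac12(D-\tau),\ \tau,\ -\tfrac12(D+\tau)\bigr),\qquad|\tau|\le\lambda_2 .
\]
Along this path $s$ stays between the two larger eigenvalues. Let $h(\tau)=\av{a;a>s}_A+s^2P(s)$. Since $\av a_A=0$, we have $h(\lambda_2)-h(-\lambda_2)=s^2\Delta P-G$.

The function $\dot a=\partial_\tau a=\frac12(3n_2^2-1)$ satisfies $\nabla^2\dot a=-6\dot a$ and $\nabla\dot a\cdot\nabla a=6n_2^2(\tau-a)$. Integration by parts gives $\av{\dot a;a>s}_A=(\tau-s)P_2$. The motion of the boundary $a=s$ contributes $\frac s2(3P_2-P)$. Hence $h'=\tau P_2-\frac s2Q_2+s^2\partial_\tau P$, where, with $\lambda_1$ and $L$ taken at $\tau$,
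\begin{gather*}
P_2=2(L+s)(\lambda_1-s)X,\qquad Q_2=2(s-\tau)[(L+s)X+DY],\\
\partial_\tau P=\tfrac12[3(L+s)-\lambda_1+\tau]X+DY,\qquad P'=-(\lambda_1-\tau)X-DY .
\end{gather*}
Collecting terms, $h'=\frac12s^3X+\tau(2\lambda_1LX-sP')$. The product $\lambda_1L$ is even in $\tau$, and reversing $\tau$ reflects the distribution. For $\tau>0$, therefore,
\[
h'(\tau)+h'(-\tau)=\tfrac12s^3(X_++X_-)+\tau\bigl[2\lambda_1L(X_+-X_-)-s(\Delta P)'\bigr].
\]
This is positive by (\ref{dP}), and integration over $\tau$ proves (\ref{key}).

We can now bound the contribution of the core. The quantities involved are odd in $S$ and continuous, so it suffices to take $\lambda_1=1$ and $\lambda_2=\lambda\in(0,1)$. Let $K(t)=\av{a^3;|a|<t}_A=\int_0^ts^3\Delta P\,ds$. Inequality (\ref{coreL}) follows by averaging
\begin{equation}
|K(t)|\le\tfrac27t\av{a^2}_A=\tfrac8{105}(1+\lambda+\lambda^2)\,t .
\label{K}
\end{equation}
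Consider the lower bound first. For $t\le1$ we have $K\ge0$. On $[1,L]$ we have $K'=-t^3P(-t)$. Here $\sqrt t\,P(-t)$ increases, because $\alpha_-/t$ and $\beta_-/t$ decrease. So $K$ is concave on $[1,L]$, and it is constant beyond $L$. It remains to check $K(L)=-\frac8{35}\lambda L$, for which (\ref{K}) reduces to $3\lambda\le1+\lambda+\lambda^2$.

For the upper bound, (\ref{key}) gives $K\le t^2G\le tK'$ on $(0,1)$. Thus $K/t$ is greatest at $t=1$, where $K(1)=I-\frac8{35}\lambda L$ with $I=\int_1^Ls^3P(-s)\,ds$. We must show that $I\le\frac8{105}(2L-1)^2$. From $R\ge\beta$,
\begin{equation}
P(-s)\le\tfrac12[D(s+\lambda)]^{-1/2}.
\label{Pb}
\end{equation}
Apply Jensen's inequality to the concave function $s/\sqrt{s+\lambda}$, with weight $s^2$ on $[1,L]$. The mean of $s$ under this weight is at least $1+\lambda/2$. Also $D(1+3\lambda/2)=2L^2-\lambda^2/2\ge15L^2/8$. Hence
\[
I\le\frac{L^4-1}{8\sqrt{D(1+3\lambda/2)}}\le\frac{L^4-1}{\sqrt{120}\,L}
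\le\frac{5(2L-1)^2}{6\sqrt{120}}<\frac8{105}(2L-1)^2 .
\]
The third step uses $5L(2L-1)^2-6(L^4-1)=(2-L)(6L^3-8L^2+4L+3)\ge0$. This proves (\ref{K}).

The transverse moment involves $K_i(t)=\int_0^ts\Delta Q_i\,ds$. Put
\[
m=K_3(1)=\tfrac2{15}L+\int_1^LsQ_3(-s)\,ds .
\]
We claim that $|K_i(t)|\le mt$ for $i=1,2,3$. On $(0,1)$, Eqs.~(\ref{signs}) and (\ref{key}) give $0\le K_3\le t^2\Delta Q_3=tK_3'$, so $K_3\le mt$. On the same interval, $-\Delta P_1\le\Delta Q_1\le\Delta Q_3$ and $0\le\Delta Q_2\le\Delta P_1$. Moreover, since $P_1\le Q_3$,
\[
\frac1t\int_0^ts\Delta P_1\,ds\le\int_0^1s\Delta P_1\,ds=\tfrac2{15}+\int_1^LsP_1(-s)\,ds\le m .
\]
This settles $t\le1$. For $t>1$, each $K_i$ decreases to $M_i\ge-m$, and the claim follows.

By (\ref{Pi}), $Q_3(-s)\le(L-s)P(-s)/(1+2\lambda)$ on $[1,L]$. Using (\ref{Pb}) and substituting $s=1+\lambda y$, we get
\[
m\le\frac{2(1+\lambda)}{15}+\frac\lambda{1+2\lambda}\int_0^1
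\frac{\lambda(1+\lambda y)(1-y)\,dy}{2\sqrt{(2+\lambda)(1+\lambda+\lambda y)}} .
\]
The right side increases with $\lambda$. The estimate is exact at $\lambda=1$, where $a=1-3n_3^2$. Therefore
\begin{equation}
m\le\int_0^{\sqrt{2/3}}(1-3\mu^2)(1-\mu^2)\,d\mu=\frac{17}{45}\sqrt{\frac23}=\frac{16}{15}c_* .
\label{m}
\end{equation}
Integrating (\ref{id}) against $s$ over $|s|<t$ and averaging over $A$ gives
\[
k-k_t=-\tfrac3{16}E_t+\tfrac1{16}\textstyle\sum_i\av{\omega_i^2K_i(t)} .
\]
With $\av{\omega^2}=15$, this yields (\ref{coreV}). Finally, $\av a=0$ implies $E_t=2t^2\int_t^\infty(\gamma-\gamma_s)s^{-3}ds$. So $|E_t|\le4t/7$ by (\ref{coreL}), and (\ref{coreT}) follows.

We turn to the comparison (\ref{iff}) of the negative and positive tails. The condition $\av{ab^2}_A\le0$ is necessary because it is the case $t=0$. If $\av{a^3}_A>0$, then $\lambda_1>|\lambda_3|$. A threshold between these two numbers retains only positive $a$, and gives a positive moment since $Q_0>0$ there. Thus both conditions are necessary.

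For sufficiency we may assume $\lambda_1>\lambda_2>0$. The other cases with $S\ne0$ are limits of these, obtained by raising $\omega_1^2$ slightly and then perturbing $S$. In (\ref{M}), only $M_3$ is positive. If $\av{ab^2}_A\le0$, the term with $Q_3$ in (\ref{id}) can be shared among the other three terms without making any of their first moments positive. So (\ref{id}) is a non-negative combination of six functions,
\begin{equation}
Q_0,\quad Q_1,\quad Q_2,\quad LQ_1+\lambda_1Q_3,\quad LQ_2+\lambda_2Q_3,\quad Q_0+\tfrac9{14}\lambda_1\lambda_2Q_3 .
\label{six}
\end{equation}
Each of them, call it $Q$, has a non-positive first moment. It suffices to show that $\Delta Q$ is non-negative up to some point and non-positive beyond it. Indeed, $\int_t^\infty s\Delta Q\,ds$ then starts from a non-positive value, decreases, and finally increases to zero.

For $s>\lambda_1$, all six have $\Delta Q\le0$. On $(0,\lambda_1)$ we have $\Delta Q_0=-\frac34G\le0$, $\Delta Q_2\ge0$ and $\Delta Q_3\ge\Delta P\ge0$. This settles the first, third and fifth functions. For the second and fourth, $\Delta Q$ is non-negative on $(0,\lambda_2)$. It decreases on $(\lambda_2,\lambda_1)$, by (\ref{d1}) and by
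\[
L(\Delta Q_1)'+\lambda_1(\Delta Q_3)'\le-\lambda_2s(X_-+2Y_-).
\]
For the sixth, $\Delta Q=\frac9{14}\lambda_1\lambda_2\Delta Q_3-\frac34G$. This is non-negative on $(0,\lambda_2)$, where $G\le\frac12\lambda_2^2\Delta Q_3$. On $(\lambda_2,\lambda_1)$, Eq.~(\ref{Pi}) gives
\begin{align*}
\Delta Q_3&=2U_++2V_+\frac{L+s}D-2U_-\frac{L-s}{L+\lambda_2}-2V_-\frac{L-s}D\\
&\ge2(s+\lambda_1)(s+\lambda_2)X_-+4s(s+\lambda_2)Y_-\ \ge\ s(\Delta Q_3)',
\end{align*}
the last step by (\ref{d3}). Thus $\Delta Q_3/s$ decreases, while $G/s$ increases by (\ref{key}). Hence $\Delta Q/s$ decreases, which completes the proof of (\ref{iff}).

The argument is linear, so it also gives a criterion for ensembles containing both signs of $\lambda_2$. Let $F(S)$ be the probability density of the strain. For $\lambda_2>0$, put
\[
w_i=F(S)\av{\omega_i^2|S}-F(-S)\av{\omega_i^2|-S},
\]
with components taken along the axes of $S$. Suppose that for each such $S$ we have $F(S)\ge F(-S)$ and $w_i=w_i'+\chi\lambda_i$, where $w_i'\ge0$, $\sum\lambda_iw_i'\ge0$ and $\chi\ge0$. Then $k_t\le0$ for all $t$. To see this, pair $S$ with $-S$ in (\ref{id}). The result is a non-negative combination of the functions (\ref{six}) and of $\sum\lambda_iQ_i=-sP$, whose cumulative first moments are plainly non-positive. These hypotheses express a preference for $\lambda_2>0$ and for vortex stretching. They place no condition on the weight of the tails.

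Consider now the complete moments, taking $\gamma\ge0$ without loss of generality. Put $e=-\lambda_3/2$. The mean of $a$ at fixed $n_3$ is $e(1-3n_3^2)$, so convexity gives $\av{|a|^p}_A\ge J_pe^p$ for $p\ge1$. In particular $\av{e^2}\le1/J_2=5/4$. Since $\lambda_1\lambda_2\le e^2$, Eq.~(\ref{low}) gives $\av{e^3}\ge35\gamma/16$. H\"older's inequality, $\av{e^p}\ge\av{e^3}^{p-2}/\av{e^2}^{p-3}$, then yields (\ref{allp}).

For the transverse flatness, assumed finite, we use Siggia's formula \cite{Siggia},
\begin{equation}
35\av{b^4}_A=\tfrac34(\tr S^2)^2+\tfrac{11}4\omega^2\tr S^2-3|S\bm\omega|^2+\tfrac7{16}\omega^4 .
\label{sig}
\end{equation}
Dropping the vorticity terms and applying Betchov's inequality would give only $F_T\ge\frac{189}{256}\gamma^2$. Instead, let $N$ be the traceless part of $S^2-\kappa\bm\omega\bm\omega^T$, with $\kappa=\sqrt{21}/12$. Using $\tr S^4=\frac12(\tr S^2)^2$ and $\omega^2\tr S^2\ge\frac32|S\bm\omega|^2$, we obtain
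\[
35\av{b^4}_A=\tfrac92\tr N^2+(\tfrac{11}4-3\kappa)\omega^2\tr S^2+(9\kappa-3)|S\bm\omega|^2
\ge\tfrac92\tr N^2+\tfrac98(1+4\kappa)|S\bm\omega|^2 .
\]
Put $W=\av{\bm\omega\cdot S\bm\omega}$. By (\ref{hom}), $\av{\tr NS}=-(\frac34+\kappa)W$. The Cauchy--Schwarz inequality, applied to the pairs $(N,S)$ and $(S\bm\omega,\bm\omega)$, gives
\[
35\av{b^4}\ge\Bigl[9(\tfrac34+\kappa)^2+\tfrac98(1+4\kappa)\Bigr]\frac{W^2}{\av{\omega^2}}
=\tfrac32(5+\sqrt{21})\frac{W^2}{\av{\omega^2}} .
\]
Substituting (\ref{hom}) proves (\ref{FT}).

To see how close flows can come to these bounds, we need incompressible models. The first is the shear flow of DiPerna and Majda \cite{DM},
\begin{equation}
\bm u=\bigl(f(y-Tg(z)),\ g(z),\ 0\bigr).
\label{flow}
\end{equation}
For Lipschitz profiles $f$ and $g$, it solves the Euler equations at constant pressure, with $T$ the time. Independent stationary profiles make it homogeneous, and a random rotation makes it isotropic. Direct calculation gives
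\[
\omega^2=2\tr S^2=f'^2+g'^2+T^2f'^2g'^2,\qquad
\bm\omega\cdot S\bm\omega=-\tfrac43\tr S^3=Tf'^2g'^2 .
\]
By (\ref{id}) and (\ref{M}), both third moments in (\ref{iff}) are non-positive at every point when $T>0$. Thus $k_t\le0$ at all thresholds, for any profiles and with nothing to fit. If $f$ and $g$ are smooth Gaussian processes, the gradient contains the product $Tf'g'$ of two independent Gaussian variables. Its tails are then exponential for every $T>0$, so asymmetry and heavy tails appear together.

In the Gaussian case, the asymmetry persists at finite separations, provided the second-order structure function of $f$ is non-decreasing. The increment over $\bm r$ is $(\xi,\eta,0)$, with $\eta$ symmetrically distributed. Given $\eta$, the variable $\xi$ is a centered Gaussian whose variance is a non-decreasing function of $|r_y-T\eta|$. Multiply $ru_r=r_x\xi+r_y\eta$ by a non-decreasing function of $\xi^2+\eta^2$ and average. The term with $\xi$ vanishes. Of two opposite values of $\eta$, the one with $r_y\eta<0$ has the larger variance. Hence
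\[
\av{u_r|\delta\bm u|^2;\ |\delta\bm u|\ge t}\le0\qquad\text{for all }r,\ t,\ T>0 .
\]
This is the cumulative form of $B_{uuu}+2B_{uvv}$.

Now take for $f$ and $g$ triangular waves with slopes $\pm c$ and random phases. The dissipation and the enstrophy are then constant in space. As $cT$ runs from $-1$ to $1$, the ratio $\tr S^3/(\tr S^2)^{3/2}$ covers its whole range $[-6^{-1/2},6^{-1/2}]$. So every skewness with $|\gamma|\le2\sqrt5/7\approx0.639$ occurs with no fluctuations of dissipation or enstrophy at all. Mixing over $c$ and $T$ realizes every isotropic distribution of the strain.

At $cT=1$ the strain eigenvalues are $\frac c2(1,1,-2)$. Choose this flow with $c=t\ge\sqrt5$ and probability $5/t^2$, and take the fluid at rest otherwise. Then
\[
\av{a^2}=1,\qquad\gamma=\tfrac27t,\qquad\gamma_t=0,\qquad\av{|a|^p}=\tfrac54J_p(t/2)^{p-2}.
\]
These are equalities in (\ref{coreL}) and (\ref{allp}). One may further mix in a flow with slope $c\to\infty$, $cT=\pm1$ and probability proportional to $c^{-3}$. This shifts $\gamma$ by any prescribed amount, and changes the variance and the core moments only by $O(1/c)$. Thus (\ref{coreL}) is optimal at every $\gamma$. The admixture with $cT=-1$ makes $k_t$ positive at some large thresholds, so the signs of the ensemble third moments alone do not imply $k_t\le0$.

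The second model is an incompressible version of the bump of Ref.~\cite{V05}. Take a smooth solenoidal field of compact support that equals $t(-x,-y,2z)$ on the cylinder $\rho\le1$, $|z|\le\ell+1$. Inside the cylinder add the swirl
\[
u_\phi=\Gamma\epsilon\,\psi(z)\bigl[\min(\rho/\epsilon^2,1/\rho)-\rho\bigr],
\]
where $\psi=1$ for $|z|\le\ell$ and $\psi$ falls linearly to zero at $|z|=\ell+1$. In the tube $\rho<\epsilon$, $|z|<\ell$, the swirl is a rigid rotation. There the strain is $t\,\mathrm{diag}(-1,-1,2)$ and the vorticity is axial, which is the extremal case of (\ref{m}) with the sign reversed.

As $\epsilon\to0$, the integral of $\omega^2$ over this tube tends to $8\pi\ell\Gamma^2$. The rest of the swirl contributes $8\pi\Gamma^2/3$, and the background contributes an amount independent of $\Gamma$. Repeat the field periodically, with the period chosen so that $\av{\omega^2}=15$, and shift and rotate it at random. Let $\epsilon\to0$, then $\Gamma\to\infty$, then $\ell\to\infty$. The tubes carry all the enstrophy in the limit, while the occupied volume fraction, and with it $E_t$, tends to zero. Hence $k-k_t\to-c_*t$. The skewness can again be adjusted by a rare admixture. This proves that (\ref{coreV}) is optimal, and that the constant in (\ref{coreT}) cannot be lowered below $c_*$.

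A layered flow comes close to (\ref{FT}). Describe a traceless planar gradient by $(\zeta,\Omega)$, where $\zeta$ is the complex strain, with eigenvalues $\pm|\zeta|$, and $\Omega$ is the rotation rate. A simple shear has $|\zeta|=|\Omega|$. Adding a fine sawtooth shear splits a uniform gradient into any two values that differ by a simple shear and have the same weighted mean. This is the usual lamination \cite{BJ}. Cutting off the vector potential near the edge of the region keeps the flow incompressible and its gradient bounded, and affects an arbitrarily small volume.

Starting from $(d,0)$, choose $\Lambda>d$ and put $\Omega=(\Lambda^2-d^2)/(2\Lambda)$. Split the gradient first into $(d\pm i\Omega,\pm\Omega)$, for which $|\zeta|=\Lambda-\Omega$. Split each of these into a rotation $(0,\pm\Lambda)$, of weight $\Omega/\Lambda$, and a pure strain with $|\zeta|=\Lambda$. Apply this procedure to a fluid at rest with $\Lambda=2$. Apply it again in the irrotational half, in the plane normal to the stretching axis, with $d=1$ and $\Lambda^2=12$. Three states result:
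\[
\begin{array}{c|c|c}
\text{volume fraction}&\text{strain eigenvalues}&\omega^2\\ \hline
1/2&0,\ 0,\ 0&16\\
11/48&2,\ -1,\ -1&48\ \text{(axial)}\\
13/48&2,\ -1\pm\sqrt{12}&0
\end{array}
\]
After random shifts and rotations, $\av{\omega^2}=19$ and $W=22$, and (\ref{sig}) gives $35\av{b^4}=1051/2$. The ratio $F_T/\gamma^2=\frac7{48}\cdot35\av{b^4}\av{\omega^2}/W^2$ does not depend on the units and equals $3.008\ldots$, as claimed.

To conclude, the connection between asymmetry and intermittency proposed in Refs.~\cite{ramp,V05} holds for gradients in a precise form. A skewness up to $2\sqrt5/7$ requires no intermittency of dissipation or enstrophy. A skewness $\gamma>2t/7$ forces the events beyond $t$ standard deviations to carry at least the fraction $1-2t/(7\gamma)$ of $B_{uuu}$. For $B_{uvv}$ the fraction is at least $1-6t/(5\gamma)$. If $\gamma$ grows without bound with the Reynolds number, the tails beyond any fixed threshold must therefore carry the whole of both moments in the limit. For $\gamma$ of order one and $t=3$ or $4$, the vortex example shows that the observed share of the tails in $B_{uvv}$ is not forced by kinematics.

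The prevalence of the negative tail has a separate origin. For each randomly oriented gradient, it is decided at all thresholds by the signs of two third moments. We have not proved that Navier--Stokes turbulence meets the corresponding ensemble criterion. The best constants in (\ref{coreT}) and (\ref{FT}) are located only within $[0.289,0.397]$ and $[2.096,3.009]$. Thresholds on $|b|$, and general bounds for unfiltered increments at finite $r$, remain open.

\end{document}
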